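\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{LYAPUNOV'S CONDITION FOR MASAS AND PROPERTY $\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A masa $A$ in a type $\mathrm{II}_1$ factor $M$ satisfies Lyapunov's condition if
the conditional expectation $\mathbb{E}_A$ has a nonzero kernel on every nonzero
corner $eMe$. Dykema, Fang, Hadwin and Smith based their approach to the
carpenter and Schur--Horn problems on this condition, and left open whether it
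always holds.

We show that it does not, and that the extent of its failure characterizes
property $\Gamma$. A masa in a separable factor contains nontrivial central
sequences if and only if $\mathbb{E}_A$ is injective on a corner of trace $1/2$,
the largest possible value. This applies to the Cartan masa in the hyperfinite
factor. Injectivity on any corner of trace greater than $1/4$ forces $M$ to have
property $\Gamma$, and the constant $1/4$ is attained in a factor without
property $\Gamma$. In free group factors, every masa satisfies the condition.
\end{abstract}

\section{Introduction}\label{sec1}

Lyapunov's theorem states that the range of a nonatomic measure with values in
${\bb R}^n$ is convex. Lindenstrauss \cite{Li} proved it by showing that the
extreme points of a suitable set of positive contractions are projections, and
Akemann and Anderson \cite{AA} developed this method for operator algebras.
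Dykema, Fang, Hadwin and Smith \cite{DFHS} applied it to a maximal abelian
self-adjoint subalgebra (masa) $A$ of a type $\mathrm{II}_1$ factor $M$ with trace
$\tau$. Let ${\bb E}_A$ be the trace preserving conditional expectation. They
observed that, for each $x\in A$ with $0\le x\le1$, all extreme points of
\begin{equation}\label{eq1.1}
K_x=\{y\in M\colon\ 0\le y\le 1,\ {\bb E}_A(y)=x\}
\end{equation}
are projections, provided that ${\bb E}_A$ is not injective on any nonzero corner
$eMe$. We refer to this hypothesis as Lyapunov's condition. They showed that it
solves both the carpenter problem of Kadison \cite{Ka} and the Schur--Horn
problem of Arveson and Kadison \cite{AK}, and noted in
\cite[Remark 2.3 (ii)]{DFHS} that they knew of no masa in a type $\mathrm{II}_1$
factor for which it fails.

Ravichandran \cite{Ra} later solved those two problems by a different method,
commenting that it was unclear whether the extreme point approach could work in
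general. To our knowledge the question has remained open, and Bisch and C\'aceres
\cite{BC} have recently raised its analogue for subfactors. Matrices suggest that
the condition should always hold: a corner of ${\bb M}_n$ of normalized trace $t$
has dimension $t^2n^2$, while the diagonal only has dimension $n$.

In this paper we show that the condition can fail, and we relate its failure to
property $\Gamma$ of Murray and von Neumann. Call a projection $e\in M$
\emph{determined} by $A$ if ${\bb E}_A$ is injective on $eMe$, so that each
operator in this corner is determined by its diagonal. Put
\[
\lambda(M)=\sup\{\tau(e)\colon\ e\text{ is determined by some masa in }M\}.
\]
Our main result is that, for separable type $\mathrm{II}_1$ factors,
\begin{equation}\label{eq1.2}
\lambda(M)=\tfrac12\ \text{ if $M$ has property $\Gamma$},\qquad
\lambda(M)\le\tfrac14\ \text{ if it does not},
\end{equation}
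and that the constant $1/4$ is optimal. We also identify the masas that determine
a projection of trace $1/2$: they are exactly those that contain nontrivial
central sequences of $M$. For these masas, among them the Cartan masa in the
hyperfinite factor, a generic projection of any given trace at most $1/2$ is
determined.

Section~\ref{sec2} contains the perturbation method that produces determined
projections (Theorem~\ref{thm2.4}). Section~\ref{sec3} prepares for the converse
by studying the approximate solutions $a\in A$ of the equation $eae=0$. In
Section~\ref{sec4} we use these to characterize the masas with central sequences
(Theorem~\ref{thm4.1}) and to prove \eqref{eq1.2} (Theorem~\ref{thm4.2}). One
consequence is that a factor which is densely spanned by three masas must have
property $\Gamma$. In Section~\ref{sec5} we construct a factor without property
$\Gamma$ for which $\lambda(M)=1/4$. The final section completes the picture by
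showing that $\lambda(M)=0$ for the free group factors, so that the method of
\cite{DFHS} does apply to all of their masas.

Several ideas have been adapted from elsewhere. Section~\ref{sec2} combines the
Witt decomposition of a hermitian form with a first order perturbation of the
kind used in approximate matrix multiplication \cite{BCRL}. In Section~\ref{sec3}
the exhaustion argument is modeled on Nikishin's \cite{Ni}, and we use a variant
of Forster's normalization \cite{Fo}. The use of exterior powers in
Section~\ref{sec4} was suggested by the Koszul flattenings of Landsberg and
Ottaviani \cite{LO}. Section~\ref{sec5} follows the strategy of Chifan, Ioana and
Kunnawalkam Elayavalli \cite{CIK}, in which a property (T) subfactor is kept
irreducible through a sequence of amalgamated free products. The last section is
a variation on the indecomposability theorems of Ge and Popa \cite{GP} and
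\c{S}tefan \cite{St}.

\section{A perturbation method}\label{sec2}

Throughout, $M$ is a type $\mathrm{II}_1$ factor with separable predual, $A$ is a
masa in $M$, and $\omega$ is a free ultrafilter on ${\bb N}$. We write $\tau$ for
the normalized trace on $M$, on $M^\omega$, and on matrix algebras over them.
Since $\tau(z\,eae)=\tau({\bb E}_A(z)a)$ for $z\in eMe$ and $a\in A$, the
Hahn--Banach theorem gives the following criterion of
\cite[Remark 2.3 (i)]{DFHS}:
\begin{equation}\label{eq2.1}
e\text{ is determined by }A\iff eAe\text{ is $\|\cdot\|_1$-dense in }eMe.
\end{equation}
Subprojections of determined projections are clearly determined.

Recall that $M$ has property $\Gamma$ if $M'\cap M^\omega\ne{\bb C}1$. We call $A$
a \emph{$\Gamma$ masa} if $M'\cap A^\omega\ne{\bb C}1$. The Cartan masa in the
hyperfinite factor, which is the diagonal of an infinite tensor product of copies
of ${\bb M}_2$, is an example. The first lemma records two standard facts.

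\begin{lem}\label{lem2.1}
{\rm (i)} If $A$ is a $\Gamma$ masa, then $M'\cap A^\omega$ is diffuse.

\noindent{\rm (ii)} If $M$ has property $\Gamma$, then it contains a $\Gamma$ masa.
\end{lem}

\begin{proof}
(i) Since $M$ is a factor,
\begin{equation}\label{eq2.2}
\tau(xy)=\tau(x)\tau(y),\qquad x\in M,\ y\in M'\cap M^\omega.
\end{equation}
Let $p=(p_k)$ and $q=(q_k)$ be projections in $M'\cap A^\omega$ with
$0<\tau(p)<1$. By \eqref{eq2.2} and separability, we can choose indices $l(k)$ so
that $(p_{l(k)})$ is a central sequence and
$|\tau(p_{l(k)}q_k)-\tau(p)\tau(q_k)|<1/k$. Then $(p_{l(k)}q_k)$ is a subprojection
of $q$ in $M'\cap A^\omega$ of trace $\tau(p)\tau(q)$, so $q$ is not minimal.

(ii) Fix a nontrivial projection $p\in M'\cap M^\omega$. For each finite
dimensional $*$-subalgebra $B\subseteq M$ we have $p\in(B'\cap M)^\omega$. Thus we
can inductively choose a central sequence of mutually commuting projections whose
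traces tend to $\tau(p)$. Any masa containing them is a $\Gamma$ masa.
\end{proof}

We will obtain determined projections by perturbing projections $f$ that satisfy
a relation $faf=0$. Given a projection $Q$, call a self-adjoint invertible element
of $QMQ$ \emph{balanced} if its positive and negative spectral projections have
equal traces.

\begin{lem}\label{lem2.2}
Let $a\in QMQ$ be balanced, let $f\le Q$ be a projection with $faf=0$, and let
$h\in M$ be a projection with $\tau(f)+\tau(h)\le\tau(Q)/2$. Then there exist
$T_+,T_-\in QMh$ such that
\begin{equation}\label{eq2.3}
faT_\pm=0,\qquad T_+^*aT_-=0,\qquad T_\pm^*aT_\pm=\pm h.
\end{equation}
Moreover, there is a projection $\tilde f\ge f$ of trace $\tau(f)+\tau(h)$ with
$\tilde fa\tilde f=0$.
\end{lem}

\begin{proof}
Write $a=s|a|$, where $s=p_+-p_-$, and let $g$ be the range projection of
$|a|^{1/2}f$. Then $gsg=0$, so $g'=g+sgs$ is a projection. It commutes with $s$ and
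satisfies $\tau(g's)=0$, whence $\tau(g'p_\pm)=\tau(f)$. The projections
$p_\pm(1-g')$ therefore have trace at least $\tau(h)$. Choose partial isometries
$w_\pm$ with $w_\pm^*w_\pm=h$ and $w_\pm w_\pm^*\le p_\pm(1-g')$. Then
$T_\pm=|a|^{-1/2}w_\pm$ satisfy \eqref{eq2.3}.

Let $f_1$ be the range projection of $T_++T_-$. The equations
$T_+^*a(T_++T_-)=h$ and $T_+^*af=0$ show that $T_++T_-$ has closed range, that
$\tau(f_1)=\tau(h)$, and that $f\wedge f_1=0$. By \eqref{eq2.3}, we may take
$\tilde f=f\vee f_1$.
\end{proof}

Let ${\cl P}_t$ be the set of projections in $M$ of trace $t$. It is a complete
metric space under $\|\cdot\|_2$.

\begin{lem}\label{lem2.3}
Let $A$ be a $\Gamma$ masa and let $0<t\le1/2$. The projections $f\in{\cl P}_t$
that satisfy $faf=0$ for some invertible self-adjoint $a\in A$ are dense in
${\cl P}_t$.
\end{lem}

\begin{proof}
Fix $e\in{\cl P}_t$ and $n\ge2$. By Lemma~\ref{lem2.1}, $M'\cap A^\omega$ contains
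a partition of unity into $n$ projections of trace $1/n$. By \eqref{eq2.2}, the
product of each with $e$ is a projection of trace $t/n$. Lifting these
projections, we obtain a partition of unity $q_1,\ldots,q_n$ in $A$ and projections
$e_j\le q_j$ such that
\[
\tau(q_j)=1/n,\qquad \tau(e_j)=t/n,\qquad \|e-(e_1+\cdots+e_n)\|_2<1/n.
\]
Put $Q_j=q_1+\cdots+q_j$. We claim that $e_2+\cdots+e_j$ is a norm limit of
projections $f\le Q_j$, each satisfying $faf=0$ for some balanced $a\in AQ_j$. For
$j=1$ the sum is empty and we take $f=0$.

Suppose that $f$ and $a$ are such a pair at stage $j-1$, with $f$ at distance less
than $1$ from $e_2+\cdots+e_{j-1}$. Then
\[
\tau(f)+\tau(e_j)=(j-1)t/n\le\tau(Q_{j-1})/2,
\]
so Lemma~\ref{lem2.2} applies with $Q=Q_{j-1}$ and $h=e_j$. Choose a symmetry
$b\in Aq_j$ of trace $0$, write $e_jbe_j=c_+-c_-$ with $c_\pm\in (e_jMe_j)^+$, and
put $T=T_+c_-^{1/2}+T_-c_+^{1/2}$. Then $faT=0$ and $T^*aT=-e_jbe_j$. For
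$\delta>0$, the element $a+\delta^2b\in AQ_j$ is balanced, and $V=f+e_j+\delta T$
satisfies
\[
V^*(a+\delta^2b)V=(f+\delta T)^*a(f+\delta T)+\delta^2e_jbe_j=0.
\]
Since $V=Q_jV(f+e_j)$, its range projection lies under $Q_j$ and tends in norm to
$f+e_j$ as $\delta\to0$. This proves the claim.

Taking $j=n$, we obtain a balanced $a\in A$ and a projection $f$ of trace $t-t/n$
with $faf=0$ and $\|e-f\|_2\le2/n+(t/n)^{1/2}$. The last part of
Lemma~\ref{lem2.2}, with $h=e_1$, enlarges $f$ to a projection
$\tilde f\in{\cl P}_t$ with $\tilde fa\tilde f=0$. Then
$\|e-\tilde f\|_2\le 2/n+2(t/n)^{1/2}$, and $n$ was arbitrary.
\end{proof}

\begin{thm}\label{thm2.4}
Let $A$ be a $\Gamma$ masa and let $0<t\le1/2$. Then there is a dense $G_\delta$
subset of ${\cl P}_t$ all of whose elements are determined by $A$.
\end{thm}

\begin{proof}
For $y=y^*\in M$ and $\vp>0$, the set
\[
{\cl O}(y,\vp)=\{e\in{\cl P}_t\colon\ \|e(y-a)e\|_2<\vp\text{ for some }a\in A\}
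\]
is open. To see that it is dense, it suffices to approximate a projection $f$ with
$faf=0$, where $a$ is as in Lemma~\ref{lem2.3}. Put $x=fyf$ and
$V=f+\frac\delta2a^{-1}x$. Then
\[
V^*(\delta^{-1}a)V=x+\tfrac\delta4\,xa^{-1}x.
\]
For small $\delta>0$, the range projection of $V$ is
$e_\delta=V(V^*V)^{-1}V^*\in{\cl P}_t$, where the inverse is taken in $fMf$. As
$\delta\to0$ we have $e_\delta\to f$, and both $e_\delta(\delta^{-1}a)e_\delta$ and
$e_\delta ye_\delta$ tend to $x$, all in norm. Thus $e_\delta\in{\cl O}(y,\vp)$ for
small $\delta$.

Now let $y$ range over a countable $\|\cdot\|_2$-dense set of self-adjoint
elements, and let $\vp$ range over the positive rationals. By Baire's theorem, the
intersection of the sets ${\cl O}(y,\vp)$ is a dense $G_\delta$. Its elements are
determined, by \eqref{eq2.1}.
\end{proof}

\begin{cor}\label{cor2.5}
Let $A$ be a $\Gamma$ masa, for example the Cartan masa in the hyperfinite factor.
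Then there exists $x\in A$, $0\le x\le1$, such that the set $K_x$ of \eqref{eq1.1}
has an extreme point which is not a projection.
\end{cor}

\begin{proof}
Let $e\ne0$ be determined and put $x={\bb E}_A(e)/2$. If $e/2$ is the midpoint of
$y_1,y_2\in K_x$, then $0\le y_i\le e$, so $y_i\in eMe$. Since ${\bb E}_A$ is
injective on this corner, $y_1=y_2$. Thus $e/2$ is an extreme point.
\end{proof}

\section{Approximate relations}\label{sec3}

In this section $A$ is an arbitrary masa and $e\in M$ is a fixed projection. We
will find a projection $P\in A$ with two properties. First, $AP$ contains many
approximate solutions of $eae=0$. Second, when $e$ is determined, $A(1-P)$ is
negligible in a sense made precise in Lemma~\ref{lem3.4}.

Identify $A$ with $L^\infty(X,\mu)$, and regard a tuple $a=(a_1,\ldots,a_m)$ of
self-adjoint elements of $A$ as a bounded function from $X$ to ${\bb R}^m$. We
write $|a|=(\sum a_j^2)^{1/2}$, and $\theta\cdot a=\sum\theta_ja_j$ for
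$\theta\in{\bb R}^m$. Let $p(a)\in A$ be the indicator function of $\{|a|>1\}$. We
call $a$ \emph{$\vp$-small} if
\begin{equation}\label{eq3.1}
{\mathbf E}\,\|e(g\cdot a)e\|_1\le\vp,
\end{equation}
where ${\mathbf E}$ is the mean over a standard Gaussian vector $g\in{\bb R}^m$,
and
\begin{equation}\label{eq3.2}
\tau\left(\frac{(\theta\cdot a)^2}{1+|a|^2}\right)\le\vp|\theta|^2,
\qquad\theta\in{\bb R}^m.
\end{equation}
The length $m$ is unrestricted. The second condition prevents the large values of
$a$ from favoring any one direction.

If $a$ is $\vp$-small and $R\ge1$, then $Ra$ is $R^2\vp$-small. If also $a'$ is
$\vp'$-small, then the triangle and Cauchy--Schwarz inequalities show that the
concatenation $(a,a')$ is $(\vp+\vp')$-small, and clearly
$p(a,a')\ge p(a)\vee p(a')$. Define
\[
s(\vp)=\sup\{\tau(p(a))\colon\ a\text{ is $\vp$-small}\},\qquad
s=\lim_{\vp\to0}s(\vp),
\]
and choose $(1/k)$-small tuples $a^k$ with $\tau(p(a^k))\to s$. Every $\vp$-small
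tuple $a$ satisfies $\tau(p(a)\vee p(a^k))\le s(\vp+1/k)$. Taking $a=a^l$, we see
that the projections $p(a^k)$ are $\|\cdot\|_2$-Cauchy. We define $P$ to be their
limit. The same inequality gives
\begin{equation}\label{eq3.3}
\tau\bigl(p(a)(1-P)\bigr)\le s(2\vp)-s\qquad\text{whenever $a$ is $\vp$-small}.
\end{equation}
Applying this to $Ra^k$ for each fixed $R$ shows that $|a^k|(1-P)\to0$ in measure.

Recall that a sequence $(y_k)$ of operators affiliated with a tracial von Neumann
algebra tends to $0$ in measure if $\tau(\min(|y_k|,1))\to0$. This is preserved by
sums and by multiplication by bounded sequences, and for a bounded sequence it is
equivalent to $\|y_k\|_2\to0$.

\begin{lem}\label{lem3.1}
For each $n\ge1$ there exist $n$-tuples $v^k$ of self-adjoint elements of $A$, and
elements $\beta_k\ge1$ of $A$, with the following properties.
\begin{itemize}
\item[\rm (i)] Each $|v^k|$ is a projection, and $\|\,|v^k|-P\|_2\to0$.
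\item[\rm (ii)] $e\beta_kv^k_ie\to0$ in measure, for $1\le i\le n$.
\item[\rm (iii)] Let $v$ be the $n$-tuple in $A^\omega$ represented by $(v^k)$. For
each orthogonal matrix $O\in O(n)$, the tuples $(e,v)$ and $(e,Ov)$ have the same
joint moments.
\end{itemize}
\end{lem}

\begin{proof}
We make a random choice. Let $G^k=ga^k$, where $g$ is a matrix with $n$ rows and
independent standard Gaussian entries, defined for each $k$ on a common
probability space $\Omega$. Put $P_k=Pp(a^k)$. At each point of $X$ where
$a^k\ne0$, the vector $G^k/|a^k|$ has the law of a standard Gaussian vector
$Z\in{\bb R}^n$.

Consider convergence in measure over $L^\infty(\Omega)\overline\otimes M$. We have
$eG^k_ie\to0$ by \eqref{eq3.1}, and $G^k_i(1-P_k)\to0$ because $|a^k|(1-P_k)\to0$.
Choose positive numbers $\delta_k$ tending to $0$ so slowly that these limits
persist after division by $\delta_k$. Let $F_k$ be the indicator function of the
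set where $P_k=1$ and $|G^k|\ge\delta_k$, and define
\[
v^k=F_k\,G^k/|G^k|,\qquad \beta_k=\max(1,|G^k|/\delta_k).
\]
Since $|a^k|>1$ on $P_k$, we have
${\mathbf E}\,\tau(P_k-F_k)\le\operatorname{Prob}(|Z|<\delta_k)\to0$. Thus
$|v^k|=F_k\to P$ and $e\beta_kv^k_ie=\delta_k^{-1}eF_kG^k_ie\to0$ in measure over
$L^\infty(\Omega)\overline\otimes M$.

The law of $v^k$ is invariant under $O(n)$. We claim that, for each noncommutative
monomial $W$, the variance of $\tau(W(e,v^k))$ tends to $0$. For $\eta>0$, the map
$\psi(z)=z/\max(|z|,\eta)$ on ${\bb R}^n$ is $\eta^{-1}$-Lipschitz. Put
$\tilde v^k=P_k\,\psi(G^k/|a^k|)$. Once $\delta_k\le\eta$,
\begin{equation}\label{eq3.4}
{\mathbf E}\,\tau(|v^k-\tilde v^k|^2)\le4\operatorname{Prob}(|Z|<\eta).
\end{equation}
On $P_k$ we have $|a^k|^{-2}\le2(1+|a^k|^2)^{-1}$, so \eqref{eq3.2} gives
\[
\tau\bigl(|\tilde v^k(g)-\tilde v^k(g')|^2\bigr)
\le\frac{2}{k\eta^2}\sum_{i,j}(g_{ij}-g'_{ij})^2.
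\]
Hence $\tau(W(e,\tilde v^k))$ is a Lipschitz function of $g$ with constant
$O(k^{-1/2}\eta^{-1})$. By the Gaussian Poincar\'e inequality, its variance tends
to $0$ as $k\to\infty$. The claim follows from \eqref{eq3.4} on letting $\eta\to0$.

Pass to a subsequence along which these countably many convergences hold almost
surely, and fix a point of $\Omega$ at which they all hold. This gives (i) and
(ii). The moments of $(e,v)$ are then the limits along $\omega$ of the mean moments
of $(e,v^k)$, which gives (iii).
\end{proof}

We now work in ${\cl M}={\bb M}_d\otimes M^\omega$, identifying ${\bb M}_d$ and
$M^\omega$ with the two tensor factors. For $y\in{\cl M}$, let $\rk(y)$ be the
trace of its range projection. Then $\rk(y)=\rk(y^*)$, and
\begin{equation}\label{eq3.5}
\tau\bigl(f\wedge(1-w^*w)\bigr)=\tau(f)-\rk(wf)
\end{equation}
for every projection $f$ and partial isometry $w$. The weights $\beta_k$ may be
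unbounded, so we cannot conclude from (ii) that $ev_ie=0$. The next lemma shows
that the rank inequality which such a relation would give is nevertheless valid.

\begin{lem}\label{lem3.2}
Let $v$ be as in Lemma~\ref{lem3.1}. Let $T_1,\ldots,T_n\in{\bb M}_d$ be such that
$\theta\cdot T$ is a partial isometry for each unit vector $\theta\in{\bb R}^n$.
Then $w=\sum T_i\otimes v_i$ is a partial isometry, and
\[
\rk(we)+\rk(ew)\le\rk(w).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem3.1} (i), each $w_k=\sum T_i\otimes v_i^k$ is a partial isometry,
and it commutes with $\beta_k$. Fix $\delta>0$, let $h_k\le e$ be the spectral
projection of $ew_k^*w_ke$ for $(\delta,\infty)$, and put $z_k=\beta_kw_kh_k$.
Since $\beta_k\ge1$, we have $z_k^*z_k\ge\delta h_k$. Let $y_k$ be the inverse of
$|z_k|$ in the corner of $h_k$, so that $\|y_k\|\le\delta^{-1/2}$. The partial
isometry $u_k=z_ky_k$ satisfies
\[
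u_k^*u_k=h_k,\qquad u_ku_k^*\le w_kw_k^*,\qquad eu_k=(e\beta_kw_ke)y_k.
\]
By Lemma~\ref{lem3.1} (ii), the bounded sequence $(eu_k)$ tends to $0$ in measure.
Thus $u=(u_k)\in{\cl M}$ satisfies $uu^*\le ww^*\wedge(1-e)$, and the latter
projection has trace $\rk(w)-\rk(ew)$ by \eqref{eq3.5}. On the other hand,
$\tau(uu^*)=\lim_\omega\tau(h_k)$ is at least the trace of the spectral projection
of $ew^*we$ for the open interval $(\delta,\infty)$. This last trace tends to
$\rk(we)$ as $\delta\to0$.
\end{proof}

To deal with $A(1-P)$, we first show that any tuple can be made to satisfy
\eqref{eq3.2} by shrinking it in a bounded number of directions.

\begin{lem}\label{lem3.3}
Let $a$ be an $m$-tuple of self-adjoint elements of $A$ and let $\vp>0$. There is a
real symmetric $m\times m$ matrix $S$, $0\le S\le1$, such that $1-S$ has rank at
most $1/\vp$ and $Sa$ satisfies \eqref{eq3.2}.
\end{lem}

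\begin{proof}
On the real symmetric matrices with $0<C\le1$, the function
\[
C\mapsto\tau\bigl(\log(1+\langle Ca,a\rangle)\bigr)-\vp\log\det C
\]
tends to infinity as $\det C\to0$, so it attains its minimum at some $C$. Put
$S=C^{1/2}$ and $b=Sa$, and let $\Sigma$ be the positive matrix with entries
$\tau(b_ib_j/(1+|b|^2))$. Its unnormalized trace satisfies $\Tr\Sigma\le1$. For
symmetric $H$, the derivative of the function along $S(1+tH)S$ at $t=0$ is
$\Tr((\Sigma-\vp)H)$. This must be nonnegative whenever the path is admissible for
small $t>0$. Every $H\le0$ is allowed, so $\Sigma\le\vp$, which is \eqref{eq3.2}
for $b$. The range projection $H$ of $1-S$ is also allowed, and gives
$\vp\Tr H\le\Tr(\Sigma H)\le1$.
\end{proof}

Let ${\bb E}'$ denote the trace preserving conditional expectation of ${\cl M}$
onto $M'\cap{\cl M}={\bb M}_d\otimes(M'\cap M^\omega)$.

\begin{lem}\label{lem3.4}
Suppose that $e$ is determined by $A$. Let $f,f'\le e$ be projections in ${\cl M}$
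such that $faPf'=0$ for all $a\in A$. Then $\tau({\bb E}'(f){\bb E}'(f'))=0$.
\end{lem}

\begin{proof}
Suppose that $c=\tau({\bb E}'(f){\bb E}'(f'))>0$, and fix $\vp\in(0,1)$ with
$s(2\vp)-s\le c/64$. Let $m$ be an arbitrary positive integer, and choose
anticommuting symmetries $\gamma_1,\ldots,\gamma_m\in M$, so that
$\|\theta\cdot\gamma\|=|\theta|$ for $\theta\in{\bb R}^m$. The element
${\bb E}'(f)$ lies in the $\|\cdot\|_2$-closed convex hull of the conjugates of $f$
by unitaries of $M$, and $\tau({\bb E}'(f)\gamma_jf'\gamma_j)=c$. Hence there is a
unitary $u\in M$ with
\[
\sum_{j=1}^m\|fu\gamma_jf'\|_2^2=\sum_{j=1}^m\tau(u^*fu\,\gamma_jf'\gamma_j)\ge mc/2.
\]
Let $x=(x_1,\ldots,x_{2m})$ list the real and imaginary parts of the operators
$u\gamma_j$. Then
\begin{equation}\label{eq3.6}
\|\theta\cdot x\|\le2|\theta|\quad(\theta\in{\bb R}^{2m}),\qquad
\sum_{j=1}^{2m}\|fx_jf'\|_2^2\ge mc/4.
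\end{equation}
Put $\kappa=\vp/(5\sqrt m)$. By \eqref{eq2.1}, there is a $2m$-tuple $a$ of
self-adjoint elements of $A$ such that
\begin{equation}\label{eq3.7}
\|e(\theta\cdot a-\kappa\,\theta\cdot x)e\|_1\le\kappa|\theta|/m,
\qquad\theta\in{\bb R}^{2m}.
\end{equation}
Let $S$ be given by Lemma~\ref{lem3.3}. Since
$\|e(\theta\cdot Sa)e\|_1\le3\kappa|\theta|$ and $3\kappa\sqrt{2m}\le\vp$, the tuple
$Sa$ is $\vp$-small. An orthogonal change of coordinates applied to both $a$ and
$x$ preserves \eqref{eq3.6}, \eqref{eq3.7} and smallness, so we may assume that $S$
is diagonal. Then $(Sa)_j=a_j$ for $j$ in a set $J$ which omits at most $1/\vp$
indices.

Put $q=p(Sa)(1-P)$ and $r=1-P-q$. Then $\sum_{j\in J}a_j^2r\le1$, and
$\tau(q)\le c/64$ by \eqref{eq3.3}. The projection $f_1=f\wedge(1-q)$ satisfies
$\tau(f-f_1)\le c/64$, so \eqref{eq3.6} gives
\begin{equation}\label{eq3.8}
\sum_{j\in J}\|f_1x_jf'\|_2^2\ge\frac{mc}4-\frac4\vp-8m\cdot\frac c{64}
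=\frac{mc}8-\frac4\vp.
\end{equation}

We now bound this sum from above. Let $z_j=f'x_jf_1\in e{\cl M}e$, so that
$\tau(z_jx_j)=\|f_1x_jf'\|_2^2$. Since $f_1a_jPf'=0$ and $f_1q=0$, we have
$\tau(z_ja_j)=\tau(z_ja_jr)$. Let $y_j$ be the real part of the conditional
expectation of $z_j$ onto $A$. By \eqref{eq3.6}, $\|\theta\cdot y\|\le2|\theta|$ for
all $\theta$. Because $A$ is abelian, this means that $|y|\le2$ almost everywhere.
Using \eqref{eq3.7} and the pointwise Cauchy--Schwarz inequality, we obtain
\[
\kappa\sum_{j\in J}\|f_1x_jf'\|_2^2\le\sum_{j\in J}\tau(y_ja_jr)+4\kappa\le2+4\kappa\le6.
\]
Together with \eqref{eq3.8}, this gives $\vp mc/8-4\le30\sqrt m$, which is false
for large $m$.
\end{proof}

\section{Property $\Gamma$}\label{sec4}

We can now prove two converses to Theorem~\ref{thm2.4}. The first recovers central
sequences inside the masa itself.

\begin{thm}\label{thm4.1}
Let $A$ be a masa in a separable type $\mathrm{II}_1$ factor $M$. Every projection
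determined by $A$ has trace at most $1/2$. There is one of trace $1/2$ if and only
if $A$ is a $\Gamma$ masa.
\end{thm}

\begin{proof}
Let $e$ be determined and let $z\ge e$ be a projection in $A$. We claim that
\begin{equation}\label{eq4.1}
\tau(e)\le\tau(z)/2.
\end{equation}
Write $z=p_1+p_2$ for projections $p_i\in A$ of equal trace. If \eqref{eq4.1}
failed, then both $e\wedge p_1$ and $e\wedge p_2$ would be nonzero, and ${\bb E}_A$
would vanish on the nonzero subspace $(e\wedge p_1)M(e\wedge p_2)$ of $eMe$. This
proves the claim, and the case $z=1$ is the first assertion.

In view of Theorem~\ref{thm2.4}, it remains to assume that $\tau(e)=1/2$ and to
find a nonscalar element of $M'\cap A^\omega$. Let $N=\{A,e\}''$, and note that
$eMe\subseteq N$ by \eqref{eq2.1}. The central support of $e$ in $N$ lies in $A$,
so it equals $1$ by \eqref{eq4.1}. As in \cite[Lemma 2.4]{DFHS}, $M$ is then the
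weakly closed span of $NeMeN$, and so $N=M$. It is thus enough to find a nonscalar
element of $A^\omega$ that commutes with $e$.

Let $P$ be as in Section~\ref{sec3}. Lemma~\ref{lem3.2} with $n=d=1$ and $T_1=1$
gives $2\rk(Pe)\le\tau(P)$. Hence $f=e\wedge(1-P)$ has trace at least
$(1-\tau(P))/2$. Lemma~\ref{lem3.4} with $f'=f$ shows that $f=0$, and so $P=1$.

Now apply Lemma~\ref{lem3.2} with $n=d=2$ to
\[
w=\begin{pmatrix}v_1&v_2\\0&0\end{pmatrix}.
\]
Since $v_1^2+v_2^2=1$, we have $\rk(w)=1/2$ and $\rk(ew)=1/4$, so $\rk(we)\le1/4$.
With $\Pi=1-w^*w$, \eqref{eq3.5} gives $\tau(e\wedge\Pi)\ge1/4$. The rotation
through a right angle in ${\bb M}_2$ commutes with $e$ and conjugates $\Pi$ to
$1-\Pi$, so also $\tau(e\wedge(1-\Pi))\ge1/4$. Thus $e$ is the sum of these two
projections, and it commutes with $w^*w=(v_iv_j)_{i,j}$. In particular $e$ commutes
with $v_1^2$. By Lemma~\ref{lem3.1} (iii), $(v_1,v_2)$ is uniformly distributed on
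the unit circle, so $v_1^2$ is not a scalar.
\end{proof}

\begin{thm}\label{thm4.2}
Let $M$ be a separable type $\mathrm{II}_1$ factor. The following are equivalent.
\begin{itemize}
\item[\rm (i)] $M$ has property $\Gamma$.
\item[\rm (ii)] Some masa in $M$ determines a projection of trace $1/2$.
\item[\rm (iii)] Some masa in $M$ determines a projection of trace greater than
$1/4$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma~\ref{lem2.1} and Theorem~\ref{thm2.4} show that (i) implies (ii), and (ii)
implies (iii). Suppose that $e$ is determined by $A$, that $\tau(e)>1/4$, and, to
reach a contradiction, that $M'\cap M^\omega={\bb C}1$.

Choose an even integer $r\ge2$ so large that $n=2r+1$ satisfies
\begin{equation}\label{eq4.2}
\frac{r+1}{2n}<\tau(e).
\end{equation}
Let $\xi_1,\ldots,\xi_n$ be the standard basis of ${\bb R}^n$, and let
$d=\binom nr$. Define real $d\times d$ matrices $T_1,\ldots,T_n$, acting on the
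exterior power $\Lambda^r{\bb R}^n$, by
\[
\xi_i\wedge\alpha\wedge\alpha'=\langle T_i\alpha,\alpha'\rangle\,
\xi_1\wedge\cdots\wedge\xi_n,\qquad\alpha,\alpha'\in\Lambda^r{\bb R}^n.
\]
They are symmetric because $r$ is even. For a unit vector $\theta$, the matrix
$\theta\cdot T$ is exterior multiplication by $\theta$ followed by the Hodge
isometry of $\Lambda^{r+1}{\bb R}^n$ onto $\Lambda^r{\bb R}^n$. It is therefore a
partial isometry, with kernel $\theta\wedge\Lambda^{r-1}{\bb R}^n$ and with rank
$\binom{n-1}r=d(r+1)/n$. Any two elements of this kernel have zero wedge product,
so
\begin{equation}\label{eq4.3}
\langle T_1\alpha,\alpha'\rangle=0,\qquad\alpha,\alpha'\in\ker(\theta\cdot T).
\end{equation}

Take $P$ and $v$ from Section~\ref{sec3}, and put $w=\sum T_i\otimes v_i$ and
$\Pi=1-w^2$. Since $w$ is self-adjoint, Lemma~\ref{lem3.2} gives
\[
2\rk(we)\le\rk(w)=\tau(P)(r+1)/n.
\]
By \eqref{eq3.5} and \eqref{eq4.2}, the projection $f'=e\wedge\Pi$ is nonzero.
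Applying \eqref{eq4.3} pointwise to each $v^k$ shows that $\Pi T_1\Pi P=0$. Since
$A$ commutes with $\Pi$, it follows that $f'T_1aPf'=0$ for all $a\in A$. If $f\le e$
is the range projection of $T_1f'$, then $faPf'=0$, and Lemma~\ref{lem3.4} gives
\begin{equation}\label{eq4.4}
\tau({\bb E}'(f){\bb E}'(f'))=0.
\end{equation}

By our assumption on $M$, the map ${\bb E}'$ is the partial trace
$\mathrm{id}\otimes\tau$ onto ${\bb M}_d$. For $O\in O(n)$, conjugation by
$\Lambda^rO$ takes $(\theta\cdot T)^2$ to $(O\theta\cdot T)^2$, so its effect on
$\Pi$ is to replace $v$ by $Ov$. By Lemma~\ref{lem3.1} (iii), the matrix
\[
{\bb E}'(f')=\lim_{l\to\infty}(\mathrm{id}\otimes\tau)\bigl((e\Pi e)^l\bigr)
\]
commutes with every $\Lambda^rO$. Diagonal sign matrices force it to be diagonal in
the standard basis of $\Lambda^r{\bb R}^n$, and permutation matrices then force it
to be a scalar. Thus ${\bb E}'(f')=\tau(f')1$. In particular
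$\|T_1f'\|_2^2=\tau(T_1^2)\tau(f')>0$, so $f\ne0$. The left side of \eqref{eq4.4}
is then $\tau(f)\tau(f')>0$, a contradiction.
\end{proof}

Theorems~\ref{thm4.1} and \ref{thm4.2} establish \eqref{eq1.2}. We record two
consequences.

\begin{cor}\label{cor4.3}
If a separable type $\mathrm{II}_1$ factor $M$ has masas $A_1,A_2,A_3$ such that
$A_1+A_2+A_3$ is $\|\cdot\|_1$-dense in $M$, then $M$ has property $\Gamma$.
\end{cor}

\begin{proof}
Let $e\in{\bb M}_3\subseteq{\bb M}_3\otimes M$ be the projection whose entries all
equal $1/3$. Then
$e(a_1\oplus a_2\oplus a_3)e=\frac13\,e\otimes(a_1+a_2+a_3)$, so $e$ is determined
by the masa $A_1\oplus A_2\oplus A_3$. Since $\tau(e)=1/3$, the factor
${\bb M}_3\otimes M$ has property $\Gamma$, and hence so does $M$.
\end{proof}

\begin{cor}\label{cor4.4}
A free ergodic measure preserving action of a countably infinite group $G$ on a
standard probability space $X$ is strongly ergodic if and only if the Cartan masa
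$L^\infty(X)\subseteq L^\infty(X)\rtimes G$ determines no projection of trace $1/2$.
\end{cor}

\begin{proof}
Strong ergodicity means that the only $G$-invariant elements of
$L^\infty(X)^\omega$ are the scalars, that is, that $L^\infty(X)$ is not a $\Gamma$
masa. Now apply Theorem~\ref{thm4.1}.
\end{proof}

\section{Amalgamated free products}\label{sec5}

In this section we show that the constant $1/4$ cannot be lowered. In particular,
Lyapunov's condition can fail in the absence of property $\Gamma$.

Let $Q=L(SL_3({\bb Z}))$, a type $\mathrm{II}_1$ factor with property (T). We need
the following known fact. Suppose that a tracial von Neumann algebra $D_1$ contains
$Q$ and also a trace preserving copy $B$ of $L(H)$, where the group $H$ has the
Haagerup property. Then, for any tracial von Neumann algebra $D_2\supseteq B$,
\begin{equation}\label{eq5.1}
Q'\cap(D_1*_BD_2)=Q'\cap D_1.
\end{equation}
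Indeed, no nonzero corner of $Q$ embeds into a corner of $B$ \cite{CJ,Po}, and
\cite[Theorem 1.1]{IPP} gives \eqref{eq5.1} whenever no corner of $Q$ embeds into
$B$ inside $D_1$.

\begin{lem}\label{lem5.1}
There is a separable type $\mathrm{II}_1$ factor $M$ without property $\Gamma$ that
has subfactors $N_1$ and $N_2$, both with property $\Gamma$, such that $N_1+N_2$ is
$\|\cdot\|_2$-dense in $M$.
\end{lem}

\begin{proof}
Let $G_0$ be the trivial group, let $G_{k+1}=(G_k\times{\bb Z})*{\bb Z}_2$, and let
$s_k\in G_{k+1}$ generate the new copy of ${\bb Z}_2$. Each $G_k$ has the Haagerup
property, since this is preserved by direct and free products. The groups $G_k$,
$k\ge1$, are i.c.c., and hence so is $G=\bigcup G_k$. The generators of the
successive copies of ${\bb Z}$ form a central sequence, so the factor $L(G)$ has
property $\Gamma$.

We construct separable tracial von Neumann algebras
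$Q=M_0\subseteq M_1\subseteq\cdots$ with $Q'\cap M_k={\bb C}1$, together with trace
preserving embeddings $\pi_k,\rho_k\colon L(G_k)\to M_k$. At stage $k$ we use a
self-adjoint contraction $x_k\in M_k$ of trace $0$. We schedule these choices so
that, for every $l$, each member of a countable $\|\cdot\|_2$-dense set of such
contractions in $M_l$ is used infinitely often.

Given $M_k$, $\pi_k$ and $\rho_k$, define
\[
M_{k+1}=\Bigl(\bigl(M_k*_{\pi_k(L(G_k))}L(G_k\times{\bb Z})\bigr)
*_{\rho_k(L(G_k))}L(G_k\times{\bb Z})\Bigr)*L({\bb Z}_2).
\]
Three applications of \eqref{eq5.1} give $Q'\cap M_{k+1}={\bb C}1$. Let $b_k$ be
the canonical symmetry in the last free factor, and put
\[
\delta_k=2^{-k^2},\qquad u_k=\exp\bigl(\delta_k(x_kb_k-b_kx_k)/2\bigr).
\]
Then $u_k$ is a unitary with $\|u_k-1\|\le\delta_k$, and in norm
\begin{equation}\label{eq5.2}
u_kb_ku_k^*=b_k+\delta_k(x_k-b_kx_kb_k)+O(\delta_k^2).
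\end{equation}
Extend $\pi_k$ and $\rho_k$ to $L(G_k\times{\bb Z})$ by using, respectively, the
first and second new copies of this algebra. Then extend both to $L(G_{k+1})$ by
sending $s_k$ to $b_k$. Let $\pi_{k+1}$ be the first of these extensions, and let
$\rho_{k+1}$ be the second one followed by $\operatorname{Ad}u_k$.

Let $M$ be the tracial inductive limit of the algebras $M_k$. The conditional
expectation of an element of $Q'\cap M$ onto each $M_k$ is a scalar, so
$Q'\cap M={\bb C}1$ and $M$ is a factor. The conjugation representation of
$SL_3({\bb Z})$ on $L^2(M)\ominus{\bb C}1$ has no nonzero invariant vectors. By
property (T) it has no almost invariant vectors, so $M$ does not have property
$\Gamma$.

On $\bigcup L(G_k)$, the maps $\pi_l$ and $\rho_l$ converge pointwise in norm. Their
limits preserve the trace, and so extend to embeddings $\pi,\rho\colon L(G)\to M$.
Let $N_1$ and $N_2$ be the ranges. We have $\pi(s_k)=b_k$ and
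$\|\rho(s_k)-u_kb_ku_k^*\|\le2\sum_{l>k}\delta_l=o(\delta_k)$. By \eqref{eq5.2},
\[
\bigl\|\delta_k^{-1}(\rho(s_k)-\pi(s_k))-(x_k-b_kx_kb_k)\bigr\|\to0.
\]
By freeness, $b_kx_kb_k$ is orthogonal to $M_k$, and so this bounded sequence tends
weakly to $0$ in $L^2(M)$. Any element that occurs infinitely often as $x_k$
therefore lies in the weak closure of the subspace $N_1+N_2$, which is also its
$\|\cdot\|_2$-closure. Together with $1$, these elements span a dense subspace of
$L^2(M)$.
\end{proof}

\begin{thm}\label{thm5.2}
There is a separable type $\mathrm{II}_1$ factor without property $\Gamma$ in which
some masa determines a projection of trace $1/4$.
\end{thm}

\begin{proof}
Take $M$, $N_1$ and $N_2$ from Lemma~\ref{lem5.1}. By Theorem~\ref{thm4.2}, some
masa $B_i$ in ${\bb M}_2\otimes N_i$ determines a projection of trace $1/2$. After
a unitary conjugation, we may assume that this projection is the matrix unit
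$e_{11}$. By \eqref{eq2.1}, the $(1,1)$ entries of the elements of $B_i$ are then
$\|\cdot\|_1$-dense in $N_i$.

The factor ${\bb M}_4\otimes M$ does not have property $\Gamma$. Let $A$ be a masa
in it that contains $B_1\oplus B_2$, and let $e\in{\bb M}_4$ be the projection onto
the span of $(1,0,1,0)$. For $b\in B_1$ and $b'\in B_2$,
\[
e(b\oplus b')e=\tfrac12\,e\otimes(b_{11}+b'_{11}).
\]
These elements are $\|\cdot\|_1$-dense in $e\otimes M$, so $e$ is determined by $A$.
\end{proof}

\section{Free group factors}\label{sec6}

We finish with a class of factors in which the dimension count for matrices does
give the right answer. The preliminary lemma bounds the size of the range of a
quadratic map independently of its coefficients, by the random separation argument
of Dudley \cite{Du}. We use Warren's theorem \cite{Wa} in the following form: if
$n\ge d$, then $n$ real polynomials of degree at most $2$ on ${\bb R}^d$ realize at
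most $(22n/d)^d$ patterns of nonzero signs.

\begin{lem}\label{lem6.1}
For each $\vp\in(0,1)$ there is a constant $C_\vp$ with the following property. If
$F$ is a polynomial map of degree at most $2$ from ${\bb R}^d$ to a Euclidean space
$H$, then the intersection of $F({\bb R}^d)$ with the unit ball can be covered by
at most $\exp(C_\vp d)$ balls of radius $\vp$.
\end{lem}

\begin{proof}
It suffices to bound $\sigma=d^{-1}\log|S|$ for an $\vp$-separated subset $S$ of
this intersection. For distinct $y,z\in S$, the angle between $(y,1)$ and $(z,1)$
in $H\oplus{\bb R}$ is at least $\vp/2$. A Gaussian linear functional thus gives
them opposite signs with probability at least $\vp/(2\pi)$. Choose an integer $n$
between $(1+4\pi\sigma/\vp)d$ and $(2+4\pi\sigma/\vp)d$. Since
$|S|^2\exp(-n\vp/(2\pi))<1$, there are $n$ affine functionals on $H$ that give the
points of $S$ distinct patterns of nonzero signs. Composing them with $F$ and
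applying Warren's theorem gives $\sigma\le\log(22(2+4\pi\sigma/\vp))$, which bounds
$\sigma$ in terms of $\vp$.
\end{proof}

We recall the $1$-bounded entropy $h(M)$ of Hayes \cite{Ha}, which is based on work
of Jung \cite{Ju}. Let $x=(x_1,\ldots,x_r)$ and $y$ be finite tuples of
self-adjoint contractions in $M$. A \emph{microstate} with parameters
$(y,m,\gamma,N)$ is an $r$-tuple $X$ of self-adjoint contractions in ${\bb M}_N$
that extends to a tuple $(X,Y)$ of such matrices whose moments of order at most $m$
are within $\gamma$ of those of $(x,y)$. Let $K_\vp$ be the least number of unitary
orbits whose $\vp$-neighborhoods, for the norm $(\sum\|X_l\|_2^2)^{1/2}$, cover
these microstates. Then
\[
h(M)=\sup_{x,\vp}\ \inf_{y,m,\gamma}\ \limsup_{N\to\infty}N^{-2}\log K_\vp.
\]
The free group factors $L({\bb F}_n)$, $2\le n\le\infty$, have $h=\infty$
\cite{Ju,Ha}.

\begin{thm}\label{thm6.2}
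If $h(M)>0$, then every masa in $M$ satisfies Lyapunov's condition. In particular,
$\lambda(L({\bb F}_n))=0$ for $2\le n\le\infty$.
\end{thm}

\begin{proof}
Suppose that a masa $A$ determines a nonzero projection. Fix $x=(x_1,\ldots,x_r)$
and $\vp\in(0,1)$. For every large $k$ there is a determined projection of trace
$1/k$, which we take as the matrix unit $e_{11}$ of a unital copy of ${\bb M}_k$ in
$M$. By \eqref{eq2.1}, there are elements $a_{lij}$ of a finite dimensional unital
$*$-subalgebra $B\subseteq A$ such that
\[
\Bigl\|x_l-\sum_{i,j}e_{i1}a_{lij}e_{1j}\Bigr\|_1<\vp/k,\qquad1\le l\le r.
\]
Let $y$ list generators for $B$ and for ${\bb M}_k$. For each $N$, fix
$*$-homomorphisms $\phi_N\colon B\to{\bb M}_N$ and
$\psi_N\colon{\bb M}_k\to{\bb M}_N$ which are asymptotically trace preserving, with
$\psi_N(e_{11})$ of rank $\lfloor N/k\rfloor$. Any two trace preserving embeddings
of a finite dimensional algebra into a matrix ultraproduct are unitarily conjugate.
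Hence, for suitable $m$ and $\gamma$ and all large $N$, every microstate is
conjugate to a microstate $X$ which satisfies
\[
\Bigl\|X_l-\sum_{i,j}\psi_N(e_{i1})U^*\phi_N(a_{lij})U\psi_N(e_{1j})\Bigr\|_1<\vp/k,
\qquad1\le l\le r,
\]
for some unitary $U$. Each of these differences has fewer than $N/k$ singular
values greater than $\vp$. Thus $\|X_l-F_l\|\le\vp$, where
\[
F_l=\sum_{i,j}\psi_N(e_{i1})V^*\phi_N(a_{lij})V\psi_N(e_{1j})+W_lZ_l^*
\]
for some $V,W_l,Z_l\in{\bb M}_N\psi_N(e_{11})$.

The tuple $F=(F_1,\ldots,F_r)$ is a quadratic function of at most $2(2r+1)N^2/k$
real variables, and the values that we have used have norm at most $2\sqrt r$.
Lemma~\ref{lem6.1}, applied to $F/(2\sqrt r)$, gives
\[
\limsup_{N\to\infty}N^{-2}\log K_{4\vp\sqrt r}\le2C_\vp(2r+1)/k.
\]
Since $k$ can be arbitrarily large, and $x$ and $\vp$ were arbitrary, $h(M)\le0$.
\end{proof}

\begin{rem}\label{rem6.3}
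We have found the values $1/2$, $1/4$ and $0$ for $\lambda(M)$, and have shown that
no value lies strictly between the first two. We do not know which numbers in
$(0,1/4)$ occur. Nor do we have a description of all the masas that satisfy
Lyapunov's condition; in particular, we do not know whether the hyperfinite factor
contains one.$\hfill\square$
\end{rem}

\end{document}
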